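\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{define}{Definition}

\renewcommand{\P}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\eps}{\epsilon}

\title{Robust Allocations Beyond Nash Welfare}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of divisible items among $n$ agents who may place diversity constraints on their own bundles. A rule is {\em robust} if no agent can lower the value of another by more than a constant factor. Shen, Gelauff, Goel, Korolova and Munagala showed that maximizing Nash Welfare with equal budgets is robust, and that maximizing almost any other objective is not. We determine which objectives can be robustly {\em approximated} by arbitrary rules. A robust rule that is Pareto-optimal guarantees only an $O(1/n)$ fraction of any other $\gamma$-fair objective. Without exact Pareto-optimality, every $\gamma$-fair objective with $\gamma<1$ and arbitrary budgets can be approximated to within $1-\eps$. Each agent then keeps an $\Omega(\eps^{(2-\gamma)/(1-\gamma)})$ fraction of her value under any change to another agent's report, and this exponent is optimal. For non-negative concave objectives we prove a dichotomy: either the objective has robust $(1-\eps)$-approximations for all $\eps$, or every robust rule loses a factor $\Omega(\log n)$. The positive results extend to lotteries over indivisible items and to truthful auctions with scalar bids.
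\end{abstract}

\section{Introduction}
Platforms that allocate ad slots, workers or machines usually do so by optimizing a welfare objective. The objective expresses a policy. The platform may favor agents with high values, protect agents with low values, or serve agents in proportion to their budgets. The $\gamma$-fair family~\cite{MoW} spans these choices. It runs from Social Welfare ($\gamma=1$) through Nash Welfare ($\gamma=0$) towards max-min fairness ($\gamma\to-\infty$), and its weighted version at $\gamma=0$ describes Fisher markets with unequal budgets~\cite{EG}.

Agents also care about the composition of what they receive. An advertiser may require its audience to be balanced across demographic groups, for example. Such a {\em diversity constraint} changes the optimization problem for everyone, and its cost can fall on agents who never asked for it.

\subsection{Robustness and the Choice of Objective}
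Shen, Gelauff, Goel, Korolova and Munagala~\cite{SGGKM} quantified this effect. They say that a rule has $q$-{\em non-negative externality} ($q$-{\sc nne}) if, when one agent imposes a constraint, every other agent keeps a $q$ fraction of her value. They proved that Nash Welfare with equal budgets is $\frac14$-{\sc nne}, and that no other $\gamma$-fair rule is $q$-{\sc nne} for any $q>0$. They also showed that no Pareto-optimal rule obeying the Pigou-Dalton principle has $q>\frac12$. They left open the treatment of prices, budgets and discrete problems.

These results suggest that a platform which wants robustness must give up its own objective. However, the negative result for other objectives concerns only their exact maximizers. We ask the question for all rules: {\em which objectives can be optimized robustly, and at what cost?}

\paragraph{Two sources of externality.} The arrival of a powerful agent can {\em hurt} a small one. This is easy to limit, by ignoring each agent with a small probability. The harder effect is that an agent's presence can {\em help} another, by blocking her competitors. When the helper changes its constraints, the help disappears. Random omission does not fix this, because nearly all of the beneficiary's value may come from the event that the helper is present. Diversity constraints make items complementary, and so they create such situations readily.

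\subsection{Our Results}
We first show that Pareto-optimality is a real obstacle. Consider any $\gamma\neq0$, or Nash Welfare with unequal budgets. No Pareto-optimal $q$-{\sc nne} rule guarantees more than an $O(1/(qn))$ fraction of the optimum (Theorem~\ref{thm:po}). No assumption of symmetry or welfarism is made.

{\em Our main result is that the obstacle disappears once an $\eps$ fraction of the welfare may be given up.} For every $\gamma<1$ and arbitrary budgets, we give a $(1-\eps)$-optimal rule that is $q$-{\sc nne} with
$$q=\Omega\big(\eps^{(2-\gamma)/(1-\gamma)}\big),$$
where the constant depends only on $\gamma$ (Theorem~\ref{thm:main}). The guarantee is stronger than the one in~\cite{SGGKM}, since it covers any change to an agent's constraints, valuation or budget. With other parameters, the same rule is $(1-\eps)$-{\sc nne} and attains an $\Omega(\eps)$ fraction of the optimum. Both trade-offs are optimal up to constant factors among all rules (Theorem~\ref{thm:tight}).

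The rule computes the price that each agent would face in a random sub-market, and gives her what she would demand at the {\em average} price. Removing one agent can raise an average of this kind only by a bounded factor, so help is bounded. Convexity makes the resulting demands feasible.

In Section~\ref{sec:general}, we classify all objectives $\sum_i w_if(V_i)$ with $f$ concave, non-decreasing and $f(0)=0$. If some $t>1$ satisfies $f(ty)\le\frac t2f(y)$ for all $y$, the objective has robust $(1-\eps)$-approximations. Otherwise every robust rule loses a factor $\Omega(\log n)$ (Theorems~\ref{thm:flat} and~\ref{thm:curved}). In the first case we also obtain near-optimal truthful auctions in which the bidders' net utilities are robust (Corollary~\ref{cor:auction}).

\subsection{Related Work}
\paragraph{Variable Populations.} Worst-case gains and losses caused by a change in the set of agents were studied for bargaining solutions by Thomson and Lensberg~\cite{TL}. Abebe, Cole, Gkatzelis and Hartline~\cite{ACGH} bound the loss that removing a set of agents can cause under Nash bargaining in matching markets. These works analyze fixed rules, whereas we optimize over all rules. Immorlica, Mahdian and Mirrokni~\cite{IMM} prove lower bounds for cross-monotonic cost sharing by averaging over symmetric instances. The proof of Theorem~\ref{thm:flat} adapts their method.

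\paragraph{Discarding and Sampling.} Cole, Gkatzelis and Goel~\cite{CGG} discard resources to make an approximation of Nash Welfare truthful. Running a rule on a random subset of the agents is standard in mechanism design~\cite{GHKSW,ACGH}, and our smoothing step (Lemma~\ref{lem:smooth}) is of this kind. The new ingredient is the averaging of prices across sub-markets (Lemma~\ref{lem:price}).

\paragraph{Differential Privacy.} Our form of {\sc nne} resembles marginal differential privacy~\cite{KMRR,HHRRW}, applied to values instead of bundles. Aggregating over subsamples to gain stability is a familiar idea in that field~\cite{NRS}. The private allocation algorithms of~\cite{HHRRW,HZ} incur additive error and need large supplies. Our guarantees are multiplicative and assume nothing about supply.

\section{The Allocation Model}
There are $n$ agents and $m$ divisible items in unit supply. The {\em report} of agent $i$ consists of:
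\begin{itemize}
\item a budget, or weight, $w_i>0$;
\item a continuous, concave, non-negative valuation $V_i$ with $V_i(\vec0)=0$;
\item a closed convex constraint set $\P_i$ containing $\vec0$.
\end{itemize}
An allocation is feasible if it respects the supplies and $\vec{x_i}\in\P_i$ for all $i$. Let $M_i$ be the largest value that $i$ can obtain in a feasible allocation. Agent $i$ is {\em active} if $M_i>0$. Our impossibility results use only linear valuations, and constraints that either demand equal amounts of certain items or equal $\{\vec0\}$.

A {\em market} $S$ is a set of active agents together with their reports. Let $\K(S)$ be the set of value vectors of its feasible allocations. The positive results use only the following two facts.
\begin{description}
\item[(K1)] $\K(S)$ is compact, convex and downward closed, and contains a strictly positive vector.
\item[(K2)] For $T\subseteq S$, the set $\K(T)$ consists of the vectors in $\K(S)$ that vanish outside $T$.
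\end{description}
Downward closure holds because any one bundle can be scaled continuously to $\vec0$. Convexity then follows from concavity of the $V_i$. Averaging the agents' best allocations gives a positive vector.

We specify our rules by choosing a vector $u(S)\in\K(S)$ for each market, with $u_\ell(S)=0$ for $\ell\notin S$. In the impossibility results, a rule may be any function of all $n$ reports.

\subsection{Welfarist Objectives}
Fix $\gamma<1$ and write $\eta=1-\gamma>0$. Let $f_\gamma(y)=y^\gamma/\gamma$, with $f_0(y)=\ln y$, so that $f_\gamma'(y)=y^{-\eta}$. The {\bf $\gamma$-fair welfare} of a market $S$ is the weighted power mean
$$W(u)=\Big(\sum_{i\in S}w_iu_i^\gamma\Big/\sum_{i\in S}w_i\Big)^{1/\gamma},$$
and at $\gamma=0$ it is the weighted geometric mean. It is concave and homogeneous of degree one, and it orders vectors in the same way as $\sum_iw_if_\gamma(u_i)$. In Section~\ref{sec:general} we consider objectives $\sum_iw_if(u_i)$ with $f\ge0$. In either case, a rule is {\bf $\alpha$-optimal} if it attains an $\alpha$ fraction of the optimum $\opt(S)$ in every market.

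Suppose $f$ is concave and differentiable on $(0,\infty)$ with $f'(0^+)=\infty$, and let $y$ maximize $\sum_{i\in T}w_if(y_i)$ over $\K(T)$. By (K1), $y$ is strictly positive. By (K2) and first-order optimality, for every $S\supseteq T$,
\begin{equation}\label{eq:foc}
\sum_{i\in T}w_if'(y_i)\,z_i\le\sum_{i\in T}w_if'(y_i)\,y_i\qquad\text{for all }z\in\K(S).
\end{equation}

\subsection{Robustness Desiderata}
\begin{description}
\item[Non-negative Externality.] A rule is {\em strongly $q$-{\sc nne}} if, whenever one agent changes her report in any way, every other agent keeps at least a $q$ fraction of her value. The $q$-{\sc nne} condition of~\cite{SGGKM} requires this only when an unconstrained agent imposes a constraint.
\item[Monotonicity.] As in~\cite{SGGKM}, a rule is $p$-{\sc mon} if an unconstrained agent who imposes a constraint raises her own value by a factor of at most $1/p$.
\item[Bounded Help.] A rule $L$ has {\em help at most $C$}, where $C\ge1$, if $L_\ell(S)\le C\,L_\ell(S-i)$ for every market $S$ and all distinct $i,\ell\in S$. We use this as an intermediate property.
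\end{description}

\paragraph{Summary of Results.} The table lists the fraction of the optimum that a robust rule can guarantee, for a constant $q$ that does not depend on $n$, $m$ or the reports.
\begin{center}
\begin{tabular}{lll}
\toprule
Objective & Class of rules & Guarantee\\
\midrule
$\gamma=0$, equal budgets & Pareto-optimal & $1$ \cite{SGGKM}\\
$\gamma\ne0$, or unequal budgets & Pareto-optimal & $\Theta(1/n)$\\
$\gamma<1$, any budgets & all & $1-\eps$, with $q=\Theta(\eps^{1+1/\eta})$\\
$f$ curved (Definition~\ref{def:curved}) & all & $1-\eps$\\
$f$ not curved & all & $O(1/\log n)$\\
\bottomrule
\end{tabular}
\end{center}

\section{The $\gamma$-Fair Objectives}
\subsection{An Impossibility Result}\label{sec:po}
We use the following market $G_N$ twice. Its items are $b,a_1,\dots,a_N$ and its agents are $1,\dots,N$, each with budget $1$. Agent $k$ values only $b$, at rate $1$. Her constraint demands equal amounts of $b$ and of every $a_j$ with $j\ne k$, and nothing else. Suppose we add an unconstrained agent who values only $a_\ell$. Giving this agent an amount $s$ of $a_\ell$, and each agent $k$ the value $u_k$, is feasible exactly when
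\begin{equation}\label{eq:gadget}
\sum_ku_k\le1\qquad\text{and}\qquad s+\sum_{k\ne\ell}u_k\le1 .
\end{equation}
The added agent competes with everyone except $\ell$, and so it helps $\ell$.

\begin{theorem}\label{thm:po}
Let $\gamma\le1$. If a Pareto-optimal $q$-{\sc nne} rule is $\alpha$-optimal for $\gamma$-fair welfare, then $\alpha\le1/(q\lfloor n/2\rfloor)$. For $\gamma\ne0$ this holds even when all budgets are equal.
\end{theorem}
\begin{proof}
Let $N=\lfloor n/2\rfloor$. Add agents $1',\dots,N'$ to $G_N$. Agent $k'$ has budget $\omega$, values only $a_k$ at rate $\lambda$, and has the constraint $\{\vec0\}$. Any remaining agent is inactive. In this profile some $\ell\in\{1,\dots,N\}$ has value at most $1/N$.

Now remove the constraint of $\ell'$, and let $u$ and $s$ describe the new outcome. Imposing the constraint again restores the first profile, so $q$-{\sc nne} gives $u_\ell\le1/(qN)$. By~(\ref{eq:gadget}), $u_\ell$ could be raised at no cost to anyone if $\sum_ku_k<1$. Pareto-optimality therefore forces $\sum_ku_k=1$, and so
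$$s\le1-\sum_{k\ne\ell}u_k=u_\ell\le\frac1{qN}.$$

It remains to make $\ell'$ dominate the objective. For $\gamma=0$ take $\lambda=1$ and $\omega\to\infty$. For $\gamma>0$ take $\omega=1$ and $\lambda\to\infty$, and for $\gamma<0$ take $\omega=1$ and $\lambda\to0$. For any $\sigma\in(0,1)$, compare the outcome with the feasible allocation that has $s=1-\sigma$ and all $u_k=\sigma/N$. In each of the three limits, the ratio of the two welfares is at most $1/(qN(1-\sigma))$. Letting $\sigma\to0$ completes the proof.
\end{proof}

The bound is tight. Nash Welfare with equal budgets gives each agent at least $M_i/n$, so it is $\frac1n$-optimal for all of these objectives. Among robust Pareto-optimal rules, one therefore gains only a constant factor by paying any attention to the objective.

\subsection{The Price-Averaging Rule}
A {\em $\delta$-sample} of a market $S$ is a random set $T\subseteq S$ that omits each agent independently with probability $\delta\in(0,1)$. We use samples twice, first to bound help and then to bound harm.

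For a rule $y$ that gives positive values to all active agents, and a $\delta$-sample $T$ of $S$, define
\begin{equation}\label{eq:h}
h_\ell(S)=\Big(\E\big[\,y_\ell(T)^{-\eta}\;\big|\;\ell\in T\,\big]\Big)^{-1/\eta}\qquad(\ell\in S).
\end{equation}
If $y$ is the exact $\gamma$-fair rule, then $w_\ell\,y_\ell(T)^{-\eta}$ is the price of a unit of value for agent $\ell$ in the market $T$. Thus $h_\ell$ is her demand at the average price.

\begin{lemma}\label{lem:price}
The vector $(1-\delta)h(S)$ lies in $\K(S)$. Moreover, $h_\ell(S)\le\delta^{-1/\eta}h_\ell(S-i)$ for all distinct $i,\ell\in S$.
\end{lemma}
\begin{proof}
The power mean inequality gives
$$(1-\delta)h_\ell(S)\le(1-\delta)\,\E[y_\ell(T)\mid\ell\in T]=\E[y_\ell(T)].$$
The vector $\E[y(T)]$ is in $\K(S)$ by (K2) and convexity, so the first claim follows from downward closure.

Given $\ell\in T$, agent $i$ is omitted with probability $\delta$. In that case $T$ is distributed as a $\delta$-sample of $S-i$ conditioned to contain $\ell$. All terms in the expectation are positive, so $h_\ell(S)^{-\eta}\ge\delta\,h_\ell(S-i)^{-\eta}$.
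\end{proof}

\begin{lemma}\label{lem:smooth}
Let $L$ be an $\alpha$-optimal rule with help at most $C$. Define $u(S)=\E[L(T)]$, where $T$ is a $\delta$-sample of $S$. Then $u$ is $(1-\delta)\alpha$-optimal, and it is strongly $q$-{\sc nne} for
$$q=\frac{\delta}{\delta+(1-\delta)C}\ge\frac\delta C .$$
This holds for $\gamma$-fair welfare, and for $\sum_iw_if(u_i)$ with $f$ concave and $f(0)=0$.
\end{lemma}
\begin{proof}
Feasibility follows from (K2) and convexity. Let $i\ne\ell$, and let $T'$ be a $\delta$-sample of $S-i$. Then
$$u_\ell(S)=\delta\,u_\ell(S-i)+(1-\delta)\,\E[L_\ell(T'+i)].$$
The last expectation lies between $0$ and $C\,u_\ell(S-i)$. Hence
$$\delta\,u_\ell(S-i)\le u_\ell(S)\le\big(\delta+(1-\delta)C\big)\,u_\ell(S-i).$$
These bounds also hold if $i$ is inactive. Since $u_\ell(S-i)$ does not depend on the report of $i$, the value of $q$ follows.

Let $z$ be optimal for $S$. For $\gamma$-fair welfare, the restriction of $z$ to $T$ is feasible, and $W$ is homogeneous. Therefore
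$$\sum_{\ell\in T}w_\ell f_\gamma\big(L_\ell(T)/\alpha\big)\ge\sum_{\ell\in T}w_\ell f_\gamma(z_\ell).$$
Take expectations, divide by $1-\delta$, and apply Jensen's inequality conditioned on $\ell\in T$. Since $\E[L_\ell(T)\mid\ell\in T]=u_\ell/(1-\delta)$, we get
$$\sum_{\ell\in S}w_\ell f_\gamma\Big(\frac{u_\ell}{(1-\delta)\alpha}\Big)\ge\sum_{\ell\in S}w_\ell f_\gamma(z_\ell).$$
This says that $W(u)\ge(1-\delta)\alpha W(z)$. For the second kind of objective, Jensen's inequality gives
$$\sum_{\ell\in S}w_\ell f(u_\ell)\ge\E\sum_{\ell\in T}w_\ell f(L_\ell(T))\ge\alpha\,\E\sum_{\ell\in T}w_\ell f(z_\ell)=(1-\delta)\alpha\,\opt(S).\qedhere$$
\end{proof}

The {\em price-averaging rule} applies Lemma~\ref{lem:price} to the exact $\gamma$-fair rule and then applies Lemma~\ref{lem:smooth}. An agent's price can be arbitrarily large in some sub-markets, so it is not evident that averaging preserves welfare. It does because~(\ref{eq:foc}) bounds a sum that is {\em linear} in the prices, and it does so in every sub-market.

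\begin{theorem}\label{thm:main}
Let $\gamma<1$, $\eta=1-\gamma$ and $\eps\in(0,1)$. For $\gamma$-fair welfare with arbitrary budgets, valuations and constraints, there are rules that are:
\begin{enumerate}
\item[(a)] $(1-\eps)$-optimal and strongly $q$-{\sc nne} for $q=\big(\frac{\eps}{2+1/\eta}\big)^{1+1/\eta}$;
\item[(b)] $(2^{-1-2/\eta}\eps)$-optimal and strongly $(1-\eps)$-{\sc nne}.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $y(T)$ be the $\gamma$-fair optimum of $T$, define $h$ by~(\ref{eq:h}), and put $L=(1-\delta)h$. By Lemma~\ref{lem:price}, $L$ is a feasible rule with help at most $\delta^{-1/\eta}$. We claim that it is $(1-\delta)^{1+1/\eta}$-optimal.

Fix $S$ and let $z=y(S)$. For every $T\subseteq S$,
\begin{equation}\label{eq:key}
\sum_{\ell\in T}w_\ell\,z_\ell\,y_\ell(T)^{-\eta}\le\sum_{\ell\in T}w_\ell\,y_\ell(T)^\gamma\le\sum_{\ell\in S}w_\ell\,z_\ell^\gamma .
\end{equation}
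The first inequality is~(\ref{eq:foc}). The second is trivial for $\gamma=0$. For $\gamma>0$ it holds because $y(T)\in\K(S)$. For $\gamma<0$ it holds because $y(T)$ minimizes $\sum_{\ell\in T}w_\ell y_\ell^\gamma$, and the restriction of $z$ to $T$ is a candidate.

Scale the budgets so that $\sum_{\ell\in S}w_\ell=1$. Taking expectations in~(\ref{eq:key}) gives
$$(1-\delta)\sum_{\ell\in S}w_\ell\,z_\ell\,h_\ell^{-\eta}\le W(z)^\gamma .$$
Since $W$ is concave and homogeneous of degree one,
$$W(z)\le\nabla W(h)\cdot z=W(h)^\eta\sum_{\ell\in S}w_\ell\,z_\ell\,h_\ell^{-\eta}\le\frac{W(h)^\eta\,W(z)^\gamma}{1-\delta}.$$
Hence $W(h)\ge(1-\delta)^{1/\eta}W(z)$, which proves the claim.

For (a), use $\delta=\eps/(2+1/\eta)$ both here and in Lemma~\ref{lem:smooth}. The resulting rule is strongly $\delta^{1+1/\eta}$-{\sc nne}. Its welfare guarantee is $(1-\delta)^{2+1/\eta}\ge1-\eps$.

For (b), use $\delta=\frac12$ here, so that $L$ is $2^{-1-1/\eta}$-optimal with help at most $C=2^{1/\eta}$. Apply Lemma~\ref{lem:smooth} with omission probability $1-s$, where $s=\eps/C$. Then $1-q=sC/(1-s+sC)\le\eps$, and the welfare guarantee is $2^{-1-1/\eta}s$.
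\end{proof}

For Nash Welfare with arbitrary budgets, part (a) gives $q=\eps^2/9$. Part (b) passes the barrier of $\frac12$ from~\cite{SGGKM} while keeping a constant fraction of the welfare.

\subsection{Optimality of the Trade-off}
\begin{theorem}\label{thm:tight}
Fix $\gamma<1$. For all small enough $\eps$ and all $n$ large enough in terms of $\eps$:
\begin{enumerate}
\item[(a)] a $(1-\eps)$-optimal, strongly $q$-{\sc nne} rule has $q=O(\eps^{1+1/\eta})$;
\item[(b)] an $\alpha$-optimal, strongly $(1-\eps)$-{\sc nne} rule has $\alpha\le4\eps$.
\end{enumerate}
The constant in (a) depends only on $\gamma$.
\end{theorem}
\begin{proof}
(a) Write $f=f_\gamma$ and $c=f(\frac34)-\frac14f'(\frac34)-f(\frac12)$. Strict concavity gives $c>0$. Let $D$ be the largest integer with $\eps(8D)^\eta<c$. For small $\eps$ we have $\eps\le\frac12$ and $D\ge1$. Take the market $G_N$ with $N=D+1$, and add an unconstrained agent $0$. All other agents are inactive. We compare two reports of agent $0$.

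In the first report, agent $0$ values only $b$, at rate $1$. As her budget grows, $\opt$ tends to $1$. The welfare of any outcome in which she has less than $1-2\eps$ is at most $1-2\eps+o(1)$. So for a large enough budget the rule gives her at least $1-2\eps$. Some agent $\ell$ of $G_N$ then has value at most $2\eps/N$.

In the second report, agent $0$ values only $a_\ell$, at rate $1$, and has budget $(3D)^\eta-1$. The feasible set is~(\ref{eq:gadget}). The optimum is
$$z_0=z_\ell=\tfrac34,\qquad z_k=\tfrac1{4D}\quad(k\ne0,\ell).$$
Indeed, both constraints are tight at $z$. The marginal utilities of agents $0$ and $\ell$ sum to $(4D)^\eta$, which is the marginal utility of every other agent. A direct calculation gives $\sum_iw_iz_i^\gamma=(4D)^\eta$.

Let $u$ be the outcome of the rule, and let $\Phi(u)=\sum_iw_if(u_i)$. Since $W(u)\ge W((1-\eps)z)$, concavity gives
$$\Phi(z)-\Phi(u)\le\Phi(z)-\Phi((1-\eps)z)\le\eps(1-\eps)^{-\eta}\sum_iw_iz_i^\gamma\le\eps(8D)^\eta<c .$$
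On the other hand, (\ref{eq:foc}) gives
$$\Phi(z)-\Phi(u)\ge\sum_iw_i\big[f(z_i)+f'(z_i)(u_i-z_i)-f(u_i)\big].$$
Every bracket is non-negative, and the bracket of $\ell$ is at least $c$ if $u_\ell\le\frac12$. Hence $u_\ell>\frac12$.

By switching from the second report to the first, agent $0$ lowers the value of $\ell$ from above $\frac12$ to at most $2\eps/N$. Since $N\ge\frac18(c/\eps)^{1/\eta}$, we conclude that $q\le32\,c^{-1/\eta}\eps^{1+1/\eta}$.

(b) Let $k=\lfloor1/\eps\rfloor$, and let $k+1$ unconstrained agents value a single item at rate $1$. Some agent $\ell$ receives at most $1/(k+1)\le\eps$. If the other $k$ agents were inactive, she would receive at least $\alpha$. Activating them one at a time gives $\alpha(1-\eps)^k\le\eps$, and $(1-\eps)^k\ge\frac14$ for $\eps\le\frac12$.
\end{proof}

\paragraph{Observations and Extensions.} The price-averaging rule has several further properties.

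{\em Monotonicity.} The value $u_\ell(S)$ is a non-decreasing function, homogeneous of degree one, of the numbers $y_\ell(T)$. The rule is therefore $p$-{\sc mon} whenever the exact rule is. With equal budgets, \cite[Theorem 4]{SGGKM} shows that the exact rule is $p$-{\sc mon} for the root $p$ of $p^{1-\gamma}+p=1$. Thus both desiderata of~\cite{SGGKM} hold with constant parameters for every $\gamma<1$.

{\em Indivisible items.} Let each agent have any family of acceptable bundles that contains the empty bundle, and any non-negative values with $V_i(\emptyset)=0$. The expected values of lotteries over feasible allocations satisfy (K1) and (K2), because an agent's bundle can be withheld with any probability. All our positive results therefore hold in expectation for such discrete problems, with every realized bundle obeying its constraints.

{\em Computation.} Suppose the convex programs can be solved in polynomial time. Replace $y_\ell(T)$ by $(1-\delta)y_\ell(T)+\delta M_\ell/n$. This is feasible, and it costs one more factor $1-\delta$ of welfare. All of agent $\ell$'s values now lie in $[\delta M_\ell/n,\,M_\ell]$. For fixed $\gamma$ and $\eps$, polynomially many samples then estimate both expectations to within a factor $1\pm\eps$ with high probability, by Hoeffding's inequality.

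\section{General Concave Objectives}\label{sec:general}
We now consider the objective $\sum_iw_if(u_i)$, where $f$ is continuous, concave and non-decreasing, $f(0)=0$, and $f$ is not identically zero. One condition on $f$ decides whether it can be optimized robustly.

\begin{define}\label{def:curved}
The function $f$ is {\em curved} if there is a $t>1$ such that $f(ty)\le\frac t2f(y)$ for all $y>0$.
\end{define}

For $\gamma\in(0,1)$, the functions $y^\gamma$, $\min(B,y^\gamma)$ and $\ln(1+y^\gamma)$ are curved. No function with finite slope at zero is curved. This includes Social Welfare, the budget-capped function $\min(B,y)$, and the functions $\ln(1+y)$ and $1-e^{-y}$ discussed in~\cite{SGGKM}.

\subsection{An Impossibility Result}
\begin{theorem}\label{thm:flat}
Suppose $f$ is not curved, $q\in(0,1)$, $r\ge2$ is an integer, and $n\ge r\lceil rq^{-r}\rceil$. Then an $\alpha$-optimal, strongly $q$-{\sc nne} rule has $\alpha\le8/r$. In particular, $\alpha=O(1/\log n)$ for fixed $q$.
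\end{theorem}
\begin{proof}
Let $N=\lceil rq^{-r}\rceil$. As $f$ is not curved, some $y>0$ has $f(Ny)>\frac N2f(y)$. By concavity, for $s\ge0$,
\begin{equation}\label{eq:lin}
f(Ny\,s)\le(1+Ns)f(y)\le2\Big(\frac1N+s\Big)f(Ny).
\end{equation}

There is one item for each $\sigma\in[r]^N$, and one agent with budget $1$ for each $(g,k)\in[N]\times[r]$. When active, agent $(g,k)$ demands a common amount $s_{g,k}$ of all items with $\sigma_g=k$, and her value is $Ny\,s_{g,k}$. Otherwise her constraint is $\{\vec0\}$. The supply constraints are $\sum_gs_{g,\sigma_g}\le1$ for all $\sigma$.

Let $A_\sigma$ be the profile whose active agents are $(g,\sigma_g)$ for $g\in[N]$. Let $B_{\sigma,g}$ be obtained from $A_\sigma$ by activating all $r$ agents of the form $(g,k)$. Write $\sigma^{g,k}$ for $\sigma$ with coordinate $g$ set to $k$. We pass from $B_{\sigma,g}$ to $A_{\sigma^{g,k}}$ by tightening the constraints of $r-1$ agents other than $(g,k)$. Therefore
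$$s_{g,k}(B_{\sigma,g})\le q^{-(r-1)}\,s_{g,k}(A_{\sigma^{g,k}}).$$
Sum over $k$ and average over uniformly random $\sigma$ and $g$. The active agents of $A_\sigma$ all share the item $\sigma$, so
$$\E\sum_ks_{g,k}(B_{\sigma,g})\le r\,q^{-(r-1)}\,\E\big[s_{g,\sigma_g}(A_\sigma)\big]\le\frac{r\,q^{-(r-1)}}N\le1 .$$

Fix a profile $B_{\sigma,g}$ in which $\sum_ks_{g,k}\le1$. Its other active agents share the item $\sigma$, so the amounts of all active agents sum to at most $2$. There are at most $2N$ active agents. By~(\ref{eq:lin}), the rule has welfare at most $8f(Ny)$. However, the $r$ agents $(g,k)$ demand disjoint sets of items, so the optimum is at least $rf(Ny)$.
\end{proof}

This proof uses exponentially many items. It applies {\sc nne} only when an agent tightens a constraint that she already has.

\subsection{Curved Objectives}
A curved function may have linear or constant pieces, so its own prices need not control the values. We average the prices of an auxiliary objective instead, and use the result as a cap on the true optimum.

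\begin{theorem}\label{thm:curved}
Let $f$ be curved with constant $t$, and let $\eps\in(0,1)$. For arbitrary budgets, valuations and constraints, there is a $(1-\eps)^4$-optimal rule that is strongly $q$-{\sc nne} for $q=\Omega(\eps^{2+4\log_2t})$. The constant depends only on $t$.
\end{theorem}
\begin{proof}
Since $f$ is non-decreasing, $t\ge2$. Define $\eta\in(0,\frac12]$ by $t^\eta=\sqrt2$, and put $\gamma=1-\eta$. For $y>0$ let
$$G(y)=\int_y^\infty s^{-\gamma}f'(s)\,ds,\qquad F(y)=f(y)+y^\gamma G(y),$$
and let $F(0)=0$. Splitting the integral at the points $t^ky$ and using $f(t^{k+1}y)\le(t/2)^{k+1}f(y)$ gives
\begin{equation}\label{eq:G}
y^\gamma G(y)\le\sum_{k\ge0}t^{-k\gamma}\Big(\frac t2\Big)^{k+1}f(y)=\frac t2f(y)\sum_{k\ge0}2^{-k/2}\le2t\,f(y).
\end{equation}
So $F$ is finite and continuous, with derivative $F'(y)=\gamma y^{-\eta}G(y)$. This derivative is continuous and non-increasing, and it tends to infinity at zero.

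For each market $T$, fix a maximizer $y(T)$ of $\sum_iw_iF(y_i)$ and a maximizer $z(T)$ of $\sum_iw_if(z_i)$. Define $h$ from $y$ by~(\ref{eq:h}) with $\delta=\frac12$. With $\Lambda=(6t/\eps^2)^{1/\eta}$, let
$$L_\ell(S)=(1-\eps)\min\big(z_\ell(S),\,\Lambda h_\ell(S)\big)+\eps\,h_\ell(S)/2 .$$
By Lemma~\ref{lem:price} and (K1), $L$ is feasible. Also $\eps h/2\le L\le\Lambda h$, so Lemma~\ref{lem:price} shows that $L$ has help at most $C=2^{1+1/\eta}\Lambda/\eps$.

We show that $L$ is $(1-\eps)^3$-optimal. Fix $S$, and write $z=z(S)$ and $\opt=\opt(S)$. Choose $a_\ell\le z_\ell$ with $f(a_\ell)=(1-\eps)f(z_\ell)$. If $0<y<a_\ell$, then
$$G(y)\ge z_\ell^{-\gamma}\big(f(z_\ell)-f(a_\ell)\big)=\eps\,z_\ell^{-\gamma}f(z_\ell).$$
Considering $y<a_\ell$ and $y\ge a_\ell$ separately, we obtain for all $y>0$ that
\begin{equation}\label{eq:tail}
f(z_\ell)\Big(\frac{a_\ell}y\Big)^\eta\le f(z_\ell)+\frac1\eps\,z_\ell\,y^{-\eta}G(y).
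\end{equation}
For each $T\subseteq S$, apply~(\ref{eq:foc}) to $F$ and then use~(\ref{eq:G}):
$$\sum_{\ell\in T}w_\ell\,z_\ell\,y_\ell(T)^{-\eta}G(y_\ell(T))\le\sum_{\ell\in T}w_\ell\,y_\ell(T)^\gamma G(y_\ell(T))\le2t\sum_{\ell\in T}w_\ell f(y_\ell(T))\le2t\,\opt .$$
Together with~(\ref{eq:tail}), this gives $\sum_{\ell\in T}w_\ell f(z_\ell)\,(a_\ell/y_\ell(T))^\eta\le3t\,\opt/\eps$. Taking expectations over a $\frac12$-sample,
$$\sum_{\ell\in S}w_\ell f(z_\ell)\Big(\frac{a_\ell}{h_\ell}\Big)^\eta\le\frac{6t}\eps\,\opt .$$
By Markov's inequality, the agents with $a_\ell>\Lambda h_\ell$ contribute at most $\eps\,\opt$ to the optimum. Every other agent has $L_\ell\ge(1-\eps)a_\ell$, and so $f(L_\ell)\ge(1-\eps)^2f(z_\ell)$ by concavity. Thus $L$ is $(1-\eps)^3$-optimal.

Finally, apply Lemma~\ref{lem:smooth} with $\delta=\eps$. We get $q\ge\eps/C=\Omega(\eps^{2+2/\eta})$, where $1/\eta=2\log_2t$.
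\end{proof}

\paragraph{Observations and Extensions.} Suppose agent $i$ has monetary value $w_if(V_i)$ for her bundle, and utility equal to this value minus her payment. The scalar $w_i$ is private, while $V_i$ and $\P_i$ are taken as given.

\begin{corollary}\label{cor:auction}
If $f$ is curved and strictly increasing, there is a truthful, individually rational auction with the welfare guarantee of Theorem~\ref{thm:curved}. Any change to one agent's bid, valuation or constraints leaves every other agent a $q$ fraction of her value and of her utility.
\end{corollary}
\begin{proof}
Let $z$ and $z'$ be maximizers when agent $i$ bids $w_i<w_i'$ respectively. Adding their optimality inequalities gives $(w_i'-w_i)(f(z_i')-f(z_i))\ge0$, so $z_i'\ge z_i$. The same argument applies to $F$ and $y_i(T)$. Hence $h_i$, $L_i$ and the final value $u_i$ are non-decreasing in $w_i$.

Myerson's payments~\cite{Myerson} make such a rule truthful and individually rational. They give agent $i$ the utility $\int_0^{w_i}f(u_i(s))\,ds$, where $u_i(s)$ is her value when she bids $s$. After a change by another agent, each $u_i(s)$ is at least $q$ times what it was, and $f(qu)\ge qf(u)$ by concavity.
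\end{proof}

Theorem~\ref{thm:main} also gives a sub-polynomial loss for Social Welfare itself.

\begin{corollary}\label{cor:sw}
For $n\ge16$ and $\eps\in(0,1)$, there is a strongly $(1-\eps)$-{\sc nne} rule that attains an $\frac\eps2\,2^{-4\sqrt{\log_2n}}$ fraction of the optimal Social Welfare $\sum_iV_i$.
\end{corollary}
\begin{proof}
Let $\eta=1/\sqrt{\log_2n}\le\frac12$. Run the rule of Theorem~\ref{thm:main}(b) with budgets $M_i^\eta$, and put $\alpha=2^{-1-2/\eta}\eps$. Let $z$ maximize Social Welfare, with value $\opt$. We have $z_i\le M_i\le\opt$, so H\"older's inequality gives
$$\alpha^\gamma\,\opt\le\alpha^\gamma\sum_iM_i^\eta z_i^\gamma\le\sum_iM_i^\eta u_i^\gamma\le(n\,\opt)^\eta\Big(\sum_iu_i\Big)^\gamma .$$
Hence $\sum_iu_i\ge\alpha\,n^{-\eta/\gamma}\opt\ge\alpha\,n^{-2\eta}\opt$, which is the stated bound.
\end{proof}

\section{Conclusion}
The special status of Nash Welfare comes from insisting on exact Pareto-optimality. A platform that can give up a small fraction of its welfare may keep any $\gamma$-fair objective with $\gamma<1$, or any curved objective, together with arbitrary budgets. It can still bound the effect of each agent on every other. For non-negative concave objectives, the only remaining obstacle is that the objective may be nearly linear over arbitrarily long ranges.

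Two questions are not settled here. For Social Welfare, Theorem~\ref{thm:flat} and Corollary~\ref{cor:sw} do not match, and our lower bound uses exponentially many items. Also, our auctions are truthful in the bids only. We do not know whether a robust, near-optimal auction can elicit entire valuations and constraints truthfully.

\end{document}
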